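\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{wiener}{Dominated Ergodic Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Learning the ergodic decomposition uniformly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
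A Bayesian observer of a stationary process is compared with an observer who is told its ergodic component. We cut time into epochs that do not depend on the law of the process, and prove that the squared average gaps between the two observers' predictions, summed over all epochs, have expectation at most an absolute constant. The epochs grow like a tower of exponentials, and this is optimal. We also find all sets of dates along which the gap always vanishes almost surely, and show that it vanishes along all dates when the components are finite hidden Markov processes.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that two agents watch a stationary process with finitely many outcomes, and that every day each of them predicts the next outcome. The first knows only the law of the process. The second is also told which ergodic component was drawn. Al-Najjar and Shmaya~\cite{AS} proved that the gap between their predictions tends to zero in the Ces\`aro sense, almost surely. Their theorem gives no bound on the gap, and at first sight none is available, since a process can be built to surprise the first agent at any given date, however late.

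This paper proves a bound that holds for all stationary processes at once. We divide time into epochs, each ending at a date exponential in the date at which it begins. In each epoch we record the largest value taken by the running average of the gap. The sum of the squares of these numbers has expectation at most an absolute constant. So the expected number of epochs in which the average gap ever exceeds $\ep$ is $O(\ep^{-2})$, whatever the prior. The process can choose when the first agent is wrong, but it has a fixed budget for doing so. We show that both the square and the growth of the epochs are optimal.

Three lines of earlier work are relevant. The first is the theory of merging of opinions, due to Blackwell and Dubins~\cite{BD}, Kalai and Lehrer~\cite{KL} and Lehrer and Smorodinsky~\cite{LS}, which Jackson, Kalai and Smorodinsky~\cite{JKS} applied to decompositions of a process. The theorem of~\cite{AS} belongs here, and is an immediate consequence of ours. Its proof uses the convergence of martingales and applies equally to the tail decomposition. Our bound is false for the tail decomposition, so a different argument is needed.

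The second is non-Bayesian forecasting, which begins with the questions of Cover~\cite{Cover}. There are rules whose error vanishes in the Ces\`aro sense for every ergodic process~\cite{Bailey,Ornstein,MW}, but no rule whose error always vanishes almost surely~\cite{Bailey,Ryabko}. Morvai~\cite{Morvai} obtained almost sure convergence by predicting only at stopping times that depend on the data, and that grow at least like a tower when the entropy is positive. We show that the dates can be fixed in advance, and we determine exactly which sets of dates will do: those with boundedly many points in each interval $[r,2^r]$. The answer is the same for Bayesian and non-Bayesian forecasters.

The third concerns hidden Markov processes. In~\cite[Example 3.2]{AS} it is left undecided whether the gap for such a process tends to zero without averaging. Morvai and Weiss~\cite{MW} gave a rule that converges almost surely when the conditional probabilities are continuous in the past. This covers hidden Markov processes with positive parameters, but not general ones. Han, Jiang and Wu~\cite{HJW} found the minimax expected error for a given number of states; it is of order $(\log n)/n$ in relative entropy, which is not summable. We prove almost sure convergence for every prior over finite hidden Markov processes. On the way we show that the predictions of every such process forget the past exponentially fast, which Travers~\cite{Travers} proved under a path-mergeability condition.

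Several tools are borrowed. Lemma~\ref{le:onescale} is a quadratic-loss version of the bound of~\cite[Proposition 1]{HJW}, in which prediction risk is at most redundancy plus a memory term. Our main step is to choose scales at which the memory terms telescope, in the manner of the energy increment proof of the regularity lemma~\cite{Tao}, and to turn the result into a pathwise inequality. That inequality has the form of the oscillation inequalities of ergodic theory~\cite{JKRW}. Our examples develop the idea, found in~\cite{Ryabko} and~\cite{AS}, of storing a random bit in a context that has not yet been seen. The submultiplicativity argument in Lemma~\ref{le:forget} is adapted from Benoist, Fraas, Pautrat and Pellegrini~\cite{BFPP}.

\section{Formal model}

\subsection{Preliminaries}
Let $A$ be a finite set of \emph{outcomes} with $|A|\ge2$. We view the set $\Delta(A)$ of distributions on $A$ as a subset of $\bbr^A$ with the Euclidean norm $\|\cdot\|$. Its vertices are denoted by $\delta_a$, and its diameter is $\sqrt2$. Let $\zeta_0,\zeta_1,\dots$ be the coordinates of $A^\bbn$, and write $\zeta_{[m,n)}=(\zeta_m,\dots,\zeta_{n-1})$. For a law $\nu$ on $A^\bbn$ and a word $w$, let $\nu(w)$ be the probability that the process begins with $w$. The prediction $\nu(\cdot|w)\in\Delta(A)$ is given by $\nu(a|w)=\nu(wa)/\nu(w)$, and is arbitrary when $\nu(w)=0$.

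\begin{definition}
A \emph{stationary decomposition} of a law $\mu$ consists of a standard probability space $(\Theta,\lambda)$ and a measurable family $(\mu_\theta)_{\theta\in\Theta}$ of stationary laws such that $\mu=\int\mu_\theta\,\lambda(\mathrm d\theta)$. If the $\mu_\theta$ are ergodic, we call it the \emph{ergodic decomposition}.
\end{definition}

Every stationary law has an ergodic decomposition, and the distribution of the component $\mu_\theta$ in it is unique. Nothing below depends on how the components are labelled. We write $\P$ and $\E$ for probability and expectation when $\theta$ is drawn from $\lambda$ and the process is then drawn from $\mu_\theta$.

\subsection{Learning}
A \emph{forecasting rule} is a map $q$ from finite words to $\Delta(A)$. Its \emph{error} at date $n$ and its \emph{average error} over $N$ periods are
\[
e^q_n=\bigl\|q(\zeta_{[0,n)})-\mu_\theta(\cdot|\zeta_{[0,n)})\bigr\|,
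\qquad
\bar e^q_N=\frac1N\sum_{n=0}^{N-1}e^q_n .
\]
For the Bayesian rule $q(w)=\mu(\cdot|w)$ we omit the superscript.

\begin{definition}
A decomposition is \emph{learnable} if $e_n\to0$ $\P$-a.s., and \emph{weakly learnable} if $\bar e_N\to0$ $\P$-a.s. It is \emph{learnable along} an infinite set $S\subseteq\bbn$ if $e_n\to0$ $\P$-a.s.\ as $n\to\infty$ in $S$.
\end{definition}

By Fubini's theorem and the equivalence of norms on $\bbr^A$, the first two notions are those of~\cite{AS}. The errors also control decisions. If an agent with payoffs in $[0,1]$ best responds to the Bayesian prediction instead of the informed one, his conditional expected loss at date $n$ is at most $\sqrt{|A|}\,e_n$.

\subsection{Epochs}
Put
\[
t_0=1,\qquad t_{j+1}=|A|^{2t_j},\qquad I_j=\{n\in\bbn: t_j\le n<t_{j+1}\}.
\]
We call $I_j$ the $j$-th \emph{epoch}. Note that $t_j\ge4^j$. Up to an additive constant that depends on $|A|$, the number of epochs that begin by date $N$ is $\log^*N$, the number of times $\log_2$ must be applied to $N$ to bring it down to at most $1$.

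\section{Main Theorem}

In the following statement we make no attempt to optimize the constant.

\begin{theorem}\label{th:main}
Let $C=1500$. For every finite $A$ and every stationary decomposition of a law on $A^\bbn$, in particular for the ergodic decomposition of every stationary process,
\begin{equation}\label{eq:main}
\E\sum_{j=0}^\infty\ \max_{N\in I_j}\ \bar e_N^{\,2}\le C
\end{equation}
and
\begin{equation}\label{eq:mean}
\sum_{j=0}^\infty\ \max_{n\in I_j}\ \E\, e_n^2\le C .
\end{equation}
The same inequalities hold for the errors of a single forecasting rule $q^*$ that depends only on $A$.
\end{theorem}

The series in~\eqref{eq:main} is finite almost surely, so its terms tend to zero and $\bar e_N\to0$. This is the main theorem of~\cite{AS}. But~\eqref{eq:main} also says that
\[
\E\,\#\{j:\ \bar e_N>\ep\text{ for some }N\in I_j\}\le C/\ep^2 ,
\]
and that for every process one of the first $J$ epochs satisfies $\E\max_{N\in I_j}\bar e_N^{\,2}\le C/J$.

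The reason for the bound is that the informed agent also needs data. By date $|A|^{2r}$ the Bayesian predicts almost as well as an informed agent who remembers only the last $r$ outcomes. Any larger advantage must come from dependence at a range longer than $r$. To keep an advantage over many epochs, the informed agent must therefore gain from longer and longer memory. His total gain from memory is at most the variance of one outcome.

The next theorem shows that a process can spend its budget evenly over any number of epochs.

\begin{theorem}\label{th:sharp}
Let $|A|=4$. For every $J\ge1$ there is a stationary process whose ergodic decomposition satisfies
\[
\E\,\bar e_N\ge\frac1{80\sqrt J}\qquad\text{for all }1\le N\le t_J .
\]
\end{theorem}

Together the two theorems give, for four outcomes and $N\to\infty$,
\[
\sup_{\mu\text{ stationary}}\ \min_{1\le n\le N}\ \E\,\bar e_n\ \asymp\ \frac1{\sqrt{\log^*N}} .
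\]
In particular, no uniform bound like~\eqref{eq:main} holds with an exponent smaller than $2$. Also, any division of time into epochs for which such a bound holds has only $O(\log^*N)$ epochs before date $N$.

Without averaging, the error need not tend to zero~\cite[Example 3.3]{AS}. Inequality~\eqref{eq:mean} shows that it does so along the dates $t_0,t_1,\dots$, for every process. The last theorem of this section identifies all sets of dates with this property.

\begin{theorem}\label{th:dates}
For an infinite set $S$ of positive integers the following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_{r\ge1}|S\cap[r,2^r]|<\infty$.
\item[(ii)] The ergodic decomposition of every finite-valued stationary process is learnable along $S$.
\item[(iii)] For every finite $A$ there is a forecasting rule $q$ such that, for every ergodic law $\nu$ on $A^\bbn$, $\|q(\zeta_{[0,n)})-\nu(\cdot|\zeta_{[0,n)})\|\to0$ along $S$, $\nu$-almost surely.
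\end{enumerate}
If \textup{(i)} fails, then \textup{(ii)} and \textup{(iii)} fail already for four outcomes.
\end{theorem}

For example, the dates $2,2^2,2^{2^2},\dots$ satisfy these conditions, and the dates $2^{2^n}$ do not.

\section{Proof of Theorem~\ref{th:main}}

Extend each $\mu_\theta$ to a stationary law on $A^\bbz$, so that $\P$ is a measure on $\Theta\times A^\bbz$. Let $T$ fix $\theta$ and shift the sequence to the left. Since the components are stationary, $T$ preserves $\P$. Put
\[
\calf_n=\sigma(\zeta_{[-n,0)}),\qquad \calg_n=\calf_n\vee\sigma(\theta),\qquad
f_n=\E[\delta_{\zeta_0}|\calf_n],\qquad g_n=\E[\delta_{\zeta_0}|\calg_n].
\]
Both $(f_n)$ and $(g_n)$ are martingales, and by stationarity
\begin{equation}\label{eq:shift}
e_n=\|f_n-g_n\|\circ T^n\qquad\P\text{-a.s.}
\end{equation}
Let $b_n=\E\|\delta_{\zeta_0}-g_n\|^2$. Then $1\ge b_0\ge b_1\ge\dots\ge0$, and $\E\|g_m-g_r\|^2=b_r-b_m$ for $r\le m$.

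We derive the theorem from a stronger statement: within each epoch the errors are dominated by a stationary process, and these processes have square-summable norms.

\begin{proposition}\label{pr:envelope}
There are random variables $H_j\ge0$ such that $\sum_j\E H_j^2\le81$ and $e_n\le H_j\circ T^n$ a.s.\ for all $j$ and $n\in I_j$. The same is true of the errors of a rule $q^*$ that depends only on $A$.
\end{proposition}

The proof starts with an estimate at a single scale.

\begin{lemma}\label{le:onescale}
Let $1\le r<m$ and $L=m-r+1$. There is a map $\phi_{r,m}:A^m\to\Delta(A)$ such that for every stationary decomposition
\[
\E\bigl\|\phi_{r,m}(\zeta_{[-m,0)})-g_m\bigr\|^2\le b_r-b_m+\frac{2|A|^r(1+\ln L)}{L}.
\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k\in\Delta(A)$, let $\bar y_i$ be the mean of $y_1,\dots,y_i$, and let $\bar y_0$ be the uniform distribution. Induction on $k$ gives
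\[
\sum_{i=1}^k\|y_i-\bar y_k\|^2=\sum_{i=1}^k\Bigl(1-\frac1i\Bigr)\|y_i-\bar y_{i-1}\|^2 .
\]
The mean minimizes the sum of squared distances, so for every $p\in\Delta(A)$
\begin{equation}\label{eq:regret}
\sum_{i=1}^k\|y_i-\bar y_{i-1}\|^2\le\sum_{i=1}^k\|y_i-p\|^2+2(1+\ln k).
\end{equation}

For a word $x=x_{[0,s)}$ with $s\ge r$, let $\psi(x)$ be the mean of $\delta_{x_i}$ over those $i\in[r,s)$ for which $x_{[i-r,i)}=x_{[s-r,s)}$. If there is no such $i$, let $\psi(x)$ be uniform. Split the $L$ dates $s\in[r,m]$ into at most $|A|^r$ groups according to the word $\zeta_{[s-r,s)}$. Applying~\eqref{eq:regret} to the group of the word $w$ with $p=\mu_\theta(\cdot|w)$, and summing over the groups, we get
\[
\sum_{s=r}^m\|\delta_{\zeta_s}-\psi(\zeta_{[0,s)})\|^2\le
\sum_{s=r}^m\|\delta_{\zeta_s}-\mu_\theta(\cdot|\zeta_{[s-r,s)})\|^2+2|A|^r(1+\ln L).
\]
Take expectations and shift the $s$-th term on each side by $s$ periods. This gives
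\[
\frac1L\sum_{s=r}^m\E\|\delta_{\zeta_0}-\psi(\zeta_{[-s,0)})\|^2\le b_r+\frac{2|A|^r(1+\ln L)}L .
\]
Define $\phi_{r,m}(\zeta_{[-m,0)})=u=\frac1L\sum_{s=r}^m\psi(\zeta_{[-s,0)})$. By convexity, $\E\|\delta_{\zeta_0}-u\|^2$ obeys the same bound. Since $u$ is $\calg_m$-measurable, $\E\|\delta_{\zeta_0}-u\|^2=b_m+\E\|u-g_m\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:envelope}]
For a sequence $X=(X_j)_{j\ge0}$ of real or vector random variables, write $[X]=(\sum_j\E\|X_j\|^2)^{1/2}$. This is a norm.

Let $u_0$ be the uniform distribution, so that $\|u_0-g_1\|\le1$. For $j\ge1$ let $u_j=\phi_{t_{j-1},t_j}(\zeta_{[-t_j,0)})$. With $r=t_{j-1}$ and $m=t_j$ we have $|A|^r=\sqrt m$ and $m/2\le L\le m$. The last term in Lemma~\ref{le:onescale} is therefore at most $4(1+\ln t_j)/\sqrt{t_j}$, which is at most $4(1+j\ln4)2^{-j}$ because $t_j\ge4^j$. These numbers sum over $j\ge1$ to less than $16$. The differences $b_{t_{j-1}}-b_{t_j}$ sum to at most $1$. Hence
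\begin{equation}\label{eq:telescope}
\sum_{j\ge0}\E\|u_j-g_{t_j}\|^2\le18 .
\end{equation}
Now $f_{t_j}=\E[g_{t_j}|\calf_{t_j}]$ is the best $\calf_{t_j}$-measurable approximation to $g_{t_j}$ in $L^2$, and $u_j$ is $\calf_{t_j}$-measurable. So~\eqref{eq:telescope} also holds with $f_{t_j}$ in place of $u_j$.

Let $G_j=\max_{n\in I_j}\|g_n-g_{t_j}\|$ and $F_j=\max_{n\in I_j}\|f_n-f_{t_j}\|$. Doob's $L^2$ inequality gives $\E G_j^2\le4(b_{t_j}-b_{t_{j+1}})$, so $[G]\le2$. In the same way $[F]\le2$. Put
\[
H_j=F_j+\|f_{t_j}-g_{t_j}\|+G_j .
\]
Then $[H]\le2+\sqrt{18}+2<9$, and~\eqref{eq:shift} gives $e_n\le H_j\circ T^n$ for $n\in I_j$.

For the second assertion, let $q^*(\zeta_{[0,n)})=u_j\circ T^n$ for $n\in I_j$, and let $q^*$ be uniform at date $0$. This is a forecasting rule, since $u_j\circ T^n$ is a fixed function of $\zeta_{[n-t_j,n)}$. Its error at $n\in I_j$ is $\|u_j-g_n\|\circ T^n$, so we may take $H_j=\|u_j-g_{t_j}\|+G_j$.
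\end{proof}

To pass to averages we use Wiener's maximal inequality~\cite[Section 1.6]{Krengel}.

\begin{wiener}
Let $T$ preserve a probability measure and let $h\ge0$ be in $L^2$. Then $Mh=\sup_{N\ge1}\frac1N\sum_{n<N}h\circ T^n$ satisfies $\|Mh\|_{L^2}\le2\|h\|_{L^2}$.
\end{wiener}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The argument is the same for the Bayesian rule and for $q^*$. For $n\in I_j$ we have $\E e_n^2\le\E H_j^2$, which gives~\eqref{eq:mean}.

Let $j\ge1$ and $N\in I_j$. The dates $n<t_{j-1}$ contribute to $\bar e_N$ at most $\sqrt2\,t_{j-1}/t_j\le\sqrt2\,t_j^{-1/2}\le\sqrt2\,2^{-j}$. The other dates $n<N$ lie in $I_{j-1}\cup I_j$. Therefore
\[
\max_{N\in I_j}\bar e_N\le\sqrt2\,2^{-j}+MH_{j-1}+MH_j .
\]
With $H_{-1}=0$ this also holds for $j=0$. Taking the norm $[\,\cdot\,]$, we find that the square root of the left side of~\eqref{eq:main} is at most $\sqrt{8/3}+18+18<38$. Finally, $38^2<1500$.
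\end{proof}

\section{Proofs of Theorems~\ref{th:sharp} and~\ref{th:dates}}

Both lower bounds use the following family of processes, in which the parameter is a random codebook.

\begin{example}\label{ex:codebook}
Let $A=\{-1,1\}^2$. The parameter $\theta$ assigns an independent fair sign to every nonempty finite word over $\{-1,1\}$. Let $(Y_n)_{n\in\bbz}$ be independent fair signs, independent of $\theta$, and put
\[
\xi_{n,r}=\theta(Y_{[n-r,n)}) .
\]
A \emph{codebook process} is a process $\zeta_n=(Y_n,Z_n)$ in which
\[
Z_n=\Phi\bigl((\xi_{n,r})_{r\ge1},(Y_{n-i})_{i\ge1}\bigr)
\]
for a fixed measurable function $\Phi$ with values $\pm1$. Let $\mu_\theta$ be its law given $\theta$. This law is a stationary coding of an i.i.d.\ sequence, hence ergodic, so $(\mu_\theta)$ is the ergodic decomposition.
\end{example}

From date $r$ on, the informed agent can read off $\xi_{n,r}$. An uninformed agent needs about $2^r$ periods before he has seen the relevant entry.

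\begin{lemma}\label{le:codebook}
Consider a codebook process and any forecasting rule $q$. If $1\le r\le n$ and the event $D$ is determined by $\zeta_{[0,n)}$, then
\[
2\,\E[e^q_n1_D]\ge\E[Z_n\xi_{n,r}1_D]-n2^{-r}.
\]
\end{lemma}

\begin{proof}
Let $z$ and $\hat z$ be the means of the second coordinate under $\mu_\theta(\cdot|\zeta_{[0,n)})$ and $q(\zeta_{[0,n)})$. By the Cauchy--Schwarz inequality, $|z-\hat z|\le2e_n^q$. Since $r\le n$, the variable $\xi_{n,r}1_D$ is a function of $\theta$ and $\zeta_{[0,n)}$. Therefore
\[
2\,\E[e_n^q1_D]\ge\E[(z-\hat z)\xi_{n,r}1_D]=\E[Z_n\xi_{n,r}1_D]-\E[\hat z\,\xi_{n,r}1_D].
\]

Let $B$ be the event that $Y_{[n-r,n)}=Y_{[m-r,m)}$ for some $0\le m<n$. For each $m$ this equality has probability $2^{-r}$, even if the blocks overlap: reveal the $Y_i$ in increasing order of $i$, and each of the $r$ required coincidences has conditional probability $1/2$. So $\P(B)\le n2^{-r}$.

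Condition on a sequence $Y$ outside $B$. Then $\zeta_{[0,n)}$ does not depend on the entry of $\theta$ at the word $Y_{[n-r,n)}$, so $\xi_{n,r}$ is a fair sign independent of $\hat z1_D$. It follows that $|\E[\hat z\,\xi_{n,r}1_D]|\le\P(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $r_1$ be the least even integer with $r_1\ge14$ and $2^{r_1/2}\ge4\sqrt J$. Then $r_1\le14\sqrt J$. Define $r_{i+1}=2^{r_i/2}$. Since $2^{r/2}\ge8r$ for $r\ge14$, the $r_i$ increase and $r_{i+2}\ge16^{r_i}$. As $t_{j+1}=16^{t_j}$, it follows that $r_{2J+1}\ge t_J$.

Take the codebook process in which $Z_n$ is the majority of $\xi_{n,r_1},\dots,\xi_{n,r_{2J+1}}$. These are independent fair signs. The correlation of each with $Z_n$ is the probability that the other $2J$ are tied, namely $\binom{2J}{J}4^{-J}\ge1/(2\sqrt J)$.

If $r_1\le n<t_J$, then $r_i\le n<r_{i+1}$ for some $i\le2J$, and $n2^{-r_i}\le2^{-r_i/2}\le1/(4\sqrt J)$. Lemma~\ref{le:codebook}, with $r=r_i$ and $D$ the whole space, gives $\E e_n^q\ge1/(8\sqrt J)$ for every rule $q$. Hence $\E\bar e^q_N\ge1/(16\sqrt J)$ for $2r_1\le N\le t_J$.

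To cover small $N$, let $\mu$ be this process with probability $1/2$, and a uniformly chosen constant sequence with probability $1/2$. The Bayesian rule for $\mu$ is one of the rules $q$ above, so $\E\bar e_N\ge1/(32\sqrt J)$ for $2r_1\le N\le t_J$. Every point of $\Delta(A)$ has average distance at least $1/\sqrt2$ from the four vertices, so the constant sequences give $\E e_0\ge1/(2\sqrt2)$. For $N<2r_1\le28\sqrt J$ we conclude that $\E\bar e_N\ge\E e_0/N\ge1/(80\sqrt J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dates}]
Assume (i) and fix $A$. For large $j$ we have $t_{j+1}\le2^{2^{t_j}}$, so $I_j$ is covered by two intervals of the form $[r,2^r]$. Thus $|S\cap I_j|$ is bounded, and~\eqref{eq:mean} gives $\E\sum_{n\in S}e_n^2<\infty$. This proves (ii). The same argument, applied to $q^*$ and the one-point decomposition of $\nu$, proves (iii).

Now assume that (i) fails. For large $r$, the interval $[r,2^r]$ is covered by $[r,2^{r/3}]$ and $[r',2^{r'/3}]$, where $r'=\lfloor2^{r/3}\rfloor$. Hence $\limsup_r|S\cap[r,2^{r/3}]|=\infty$. For each $k\ge1$ we can therefore choose $r_k\ge k$ and a set
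\[
S_k\subseteq S\cap[r_k,2^{r_k/3}]
\]
of $2^k$ dates at mutual distance at least $k$.

Let $K_n=\min\{k\ge1:Y_{n-k}=1\}$, and take the codebook process $Z_n=\xi_{n,r_{K_n}}$. The event $\{K_n=k\}$ has probability $2^{-k}$ and depends only on $Y_{[n-k,n)}$. For $n\in S_k$ these events are therefore independent, and at least one of them occurs with probability at least $1-1/e$.

For $n\in S_k$ let $D_n$ be the event that $n$ is the first date in $S_k$ with $K_n=k$. The $D_n$ are disjoint, $D_n$ is determined by $\zeta_{[0,n)}$, and $Z_n\xi_{n,r_k}=1$ on $D_n$. Summing Lemma~\ref{le:codebook} over $n\in S_k$ gives, for every rule $q$,
\[
2\,\E\max_{n\in S_k}e_n^q\ \ge\ \sum_{n\in S_k}\bigl(\P(D_n)-n2^{-r_k}\bigr)\ \ge\ 1-\frac1e-2^{-r_k/3}.
\]
Since $\min S_k\to\infty$, bounded convergence shows that $e_n^q$ does not tend to $0$ along $S$ $\P$-almost surely. For the Bayesian rule this refutes (ii). For an arbitrary rule, Fubini's theorem gives an ergodic law $\mu_\theta$ that refutes (iii).
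\end{proof}

\section{Hidden Markov processes}

In this section we show that no dates need be discarded when each component has finitely many hidden states. A law $\nu$ is a \emph{finite hidden Markov law} if
\[
\nu(a_0\dots a_{n-1})=\pi M_{a_0}\cdots M_{a_{n-1}}\one
\]
for some nonnegative $d\times d$ matrices $(M_a)_{a\in A}$ whose sum is stochastic, and some stationary distribution $\pi$ of that sum. Here $\one$ is the column of ones, and $(M_a)_{ij}$ is the probability that hidden state $i$ emits $a$ and moves to $j$. We call $(\pi,(M_a))$ a \emph{representation} of $\nu$. For a word $w$, let $M_w$ be the corresponding product and let $p_i(w)=(M_w\one)_i$.

\begin{theorem}\label{th:hmm}
If almost every ergodic component of a stationary process is a finite hidden Markov law, then its ergodic decomposition is learnable.
\end{theorem}

The prior is arbitrary, the number of states may be unknown and unbounded, and no positivity, aperiodicity or identifiability is assumed. The theorem fails for countably many hidden states~\cite[Example 3.3]{AS}. Its proof needs two lemmas.

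\begin{lemma}\label{le:forget}
For every finite hidden Markov law $\nu$ there are $c<\infty$ and $\rho<1$ such that
\[
\E_\nu\bigl\|\nu(\cdot|\zeta_{[0,n)})-\nu(\cdot|\zeta_{[n-m,n)})\bigr\|\le c\rho^m\qquad\text{for all }m\le n .
\]
\end{lemma}

\begin{proof}
For a word $w$ and an outcome $a$, define a $d\times d$ matrix by
\[
W(w,a)_{ij}=p_i(w)p_j(wa)-p_i(wa)p_j(w).
\]
Let $|\cdot|$ denote the largest absolute entry of a matrix, and put $s_m=\sum_{w\in A^m}\sum_a|W(w,a)|^{1/2}$.

We first show that $s_m\to0$. Fix $i,j$, let $Q$ be the law $(p_i+p_j)/2$, and let $R(w)=p_i(w)/Q(w)$. Then $R_m=R(\zeta_{[0,m)})$ is a bounded $Q$-martingale. If $Q(wa)=0$ then $W(w,a)_{ij}=0$, and otherwise
\[
W(w,a)_{ij}=2Q(w)Q(wa)\bigl(R(w)-R(wa)\bigr).
\]
By the Cauchy--Schwarz inequality and martingale convergence,
\[
\sum_{w\in A^m}\sum_a|W(w,a)_{ij}|^{1/2}\le\bigl(2|A|\,\E_Q|R_m-R_{m+1}|\bigr)^{1/2}\longrightarrow0 .
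\]

Next we show that the convergence is exponential. Let $V$ be the linear span of all the matrices $W(w,a)$; we may assume $V\ne\{0\}$. Since $M_vW(w,a)M_v^\top=W(vw,a)$, the map $X\mapsto M_vXM_v^\top$ restricts to an operator $L_v$ on $V$, and $L_{vv'}=L_vL_{v'}$. Hence the numbers
\[
\sigma_m=\sum_{v\in A^m}\|L_v\|_{\mathrm{op}}^{1/2}
\]
satisfy $\sigma_{m+m'}\le\sigma_m\sigma_{m'}$. Choose a basis of $V$ of the form $W(w_l,a_l)$. There is a constant $c_1$ with $\|L_v\|_{\mathrm{op}}\le c_1\sum_l|W(vw_l,a_l)|$ for all $v$. So $\sigma_m\le\sqrt{c_1}\sum_ls_{m+|w_l|}\to0$, where $|w_l|$ is the length of $w_l$. A submultiplicative sequence that tends to zero does so exponentially. As $s_m\le\sigma_ms_0$, the same holds for $s_m$.

Finally, let $w=\zeta_{[n-m,n)}$ and let $i$ be the hidden state at date $n-m$. Given $i$ and $\zeta_{[0,n)}$, the next outcome is $a$ with probability $p_i(wa)/p_i(w)$. By Jensen's inequality, the expectation in the lemma is at most
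\[
\sum_{w,a,i}\pi_i\,\bigl|p_i(wa)-p_i(w)\nu(a|w)\bigr|\le\sum_{w,a,i,j}\frac{\pi_i\pi_j|W(w,a)_{ij}|}{\nu(w)},
\]
where $w$ runs over the words of length $m$ with $\nu(w)>0$. Each numerator is at most $\pi_ip_i(w)\pi_jp_j(w)\le\nu(w)^2$. Each fraction is therefore at most the square root of its numerator, and the sum is at most $d^2s_m$.
\end{proof}

Write $|\nu-\nu'|_k=\max_{w\in A^k}|\nu(w)-\nu'(w)|$.

\begin{lemma}\label{le:charts}
The finite hidden Markov laws are the union of countably many compact sets $\calk$, each with the following property. There are constants $k$ and $\Lambda$ such that for all $\nu,\nu'\in\calk$ and all words $w$, of any length $\ell$,
\begin{equation}\label{eq:chart}
\nu'(w)\le\exp\bigl((\ell+1)\Lambda|\nu-\nu'|_k\bigr)\,\nu(w).
\end{equation}
\end{lemma}

\begin{proof}
Fix $d$. The representations with $d$ states form a semialgebraic set $X$, and the law $\nu_x$ of $x\in X$ assigns to each word a polynomial in $x$. By Hilbert's basis theorem, finitely many of the polynomials $\nu_x(w)-\nu_{x'}(w)$ generate the ideal of all of them. So there is a $k$ such that $\nu_x$ is determined by $\Psi(x)=(\nu_x(w))_{w\in A^k}$.

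We use two standard facts~\cite[Chapter 6, (1.2), and Chapter 7, (3.2)]{vdD}. First, a semialgebraic map has a semialgebraic right inverse on its image. Second, the domain of a semialgebraic map can be partitioned into finitely many $C^1$ submanifolds on each of which the map is $C^1$, and the partition can be chosen to refine any given finite semialgebraic partition.

These give a right inverse $\chi:\Psi(X)\to X$ of $\Psi$ and a finite partition of $\Psi(X)$ into $C^1$ submanifolds, on each of which every coordinate of $\chi$ is either identically zero, or positive and $C^1$. Each submanifold is a countable union of compact sets on which the logarithms of the positive coordinates are Lipschitz. Let $\calk$ be the set of laws corresponding to one such compact set, and let $\Lambda$ be a Lipschitz constant on it. The probability of a word of length $\ell$ is a sum of products of $\ell+1$ coordinates of $\chi$, which gives~\eqref{eq:chart}. Now take the union over $d$.
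\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hmm}]
Fix a set $\calk$ from Lemma~\ref{le:charts}. At date $n\ge k$, let $\nu_n\in\calk$ be a law whose $k$-block probabilities are closest, in the maximum norm, to the empirical frequencies in $\zeta_{[0,n)}$. Let $q$ be the rule that predicts $\nu_n(\cdot|\zeta_{[n-m_n,n)})$, where $m_n=\lfloor n^{1/4}\rfloor$.

Let $\nu\in\calk$ be ergodic. It is a mixture of the stationary laws produced by the recurrent classes of a representation, so it equals one of them. By the law of the iterated logarithm for finite irreducible Markov chains, the empirical $k$-block frequencies have error $O(n^{-1/3})$, $\nu$-almost surely. Hence $|\nu_n-\nu|_k=O(n^{-1/3})$. Since $m_nn^{-1/3}\to0$, inequality~\eqref{eq:chart}, used in both directions, gives
\[
\|q(\zeta_{[0,n)})-\nu(\cdot|\zeta_{[n-m_n,n)})\|\to0\qquad\nu\text{-a.s.}
\]
Also $\sum_n\rho^{m_n}<\infty$, so Lemma~\ref{le:forget} lets us replace $\zeta_{[n-m_n,n)}$ by $\zeta_{[0,n)}$. Thus $e_n^q\to0$ $\P$-a.s.\ on the event $B=\{\mu_\theta\in\calk\}$.

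The Bayesian prediction is the conditional expectation of $\mu_\theta(\cdot|\zeta_{[0,n)})$ given $\zeta_{[0,n)}$. Therefore
\[
e_n\le e_n^q+\E[e_n^q1_B|\zeta_{[0,n)}]+\sqrt2\,\P(B^c|\zeta_{[0,n)}).
\]
If uniformly bounded random variables tend to zero almost surely, then so do their conditional expectations along a filtration~\cite[Theorem 2]{BD}. This disposes of the second term. By the ergodic theorem the realization determines $\mu_\theta$ almost surely, so by L\'evy's zero-one law the third term tends to zero a.s.\ on $B$. Hence $e_n\to0$ a.s.\ on $B$. Countably many such events cover a set of probability one.
\end{proof}

\section{Extensions}

We close by examining which features of Theorem~\ref{th:main} can be changed.

\subsection{Other averages}
The proof used two properties of Ces\`aro means: they satisfy an $L^2$ maximal inequality, and they give little weight to dates two epochs back. Averages along the perfect squares have both properties, the first by Bourgain's maximal theorem~\cite{Bourgain}. For the second, the share of the squares up to $N\in I_j$ that lie below $t_{j-1}$ is $O(\sqrt{t_{j-1}/t_j})=O(2^{-j/2})$. So~\eqref{eq:main} remains true, with another absolute constant, if $\bar e_N$ is replaced by the average of $e_n$ over the squares $n\le N$.

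\subsection{The location of the bad epochs}
The theorem counts the bad epochs but cannot locate them. Let $\alpha_N\to0$ be any sequence. By Lemma~\ref{le:codebook}, for $r\ge4$ the codebook process $Z_n=\xi_{n,r}$ has $\E\bar e^q_{2r}\ge1/8$ for every rule $q$. Choose $r_k\to\infty$ with $r_k\ge4$ and $\alpha_{2r_k}\le2^{-k}/8$, and mix the corresponding processes with weights $2^{-k}$. The mixture has $\E\bar e_N\ge\alpha_N$ for infinitely many $N$. Shields~\cite{Shields} proved the analogous fact for universal codes.

\subsection{The tail decomposition}
The decomposition induced by the tail $\sigma$-algebra is weakly learnable~\cite[Theorem 5.2]{AS}, but its components need not be stationary, and it obeys no uniform bound. Toss a fair coin $L$ times and repeat the resulting word forever. This process is stationary and its tail determines the realization. An agent who knows the tail predicts perfectly, while the Bayesian predicts $(1/2,1/2)$ for the first $L$ periods, and $L$ is arbitrary.

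\subsection{Infinitely many outcomes}
The epochs must depend on the number of outcomes. Let $\theta$ be a uniformly random cyclic permutation of $A$, let $\zeta_0$ be uniform, and let $\zeta_{n+1}=\theta(\zeta_n)$. For $1\le n\le|A|-2$ the Bayesian prediction is uniform over the outcomes not yet seen, so $e_n^2=1-1/(|A|-n)\ge1/2$. Since $|A|$ is arbitrary, no choice of finite epochs gives a uniform bound for an infinite set of outcomes.

\end{document}
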